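\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Real symplectic surfaces and real algebraic curves]{Real symplectic surfaces in the four-ball\\ and real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symplectic surface in the four-ball which has positively transverse boundary and is preserved by complex conjugation can be deformed, through surfaces of the same kind, into a piece of a real algebraic curve. The deformation comes from a conjugation invariant foliation of $S^2\times S^2$ by pseudoholomorphic spheres. This solves the real symplectic isotopy problem in the ball, and it characterizes the strongly invertible links which real algebraic curves cut out of the three-sphere.
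\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A symplectic surface is the flexible counterpart of a complex curve, and the symplectic isotopy problem asks whether it can always be deformed into one. Boileau and Orevkov \cite{BO01} proved that a symplectic surface in the four-ball with positively transverse boundary is quasipositive. By a theorem of Rudolph \cite{Rud83} it is therefore, up to a diffeomorphism of the ball, a piece of an algebraic curve; see \cite{Hay21} for other Stein domains. Our main result says that if the surface is preserved by complex conjugation, then the curve can be defined over the real numbers. Moreover, the two are joined by an isotopy of conjugation invariant symplectic surfaces.

The real version of the problem comes from Hilbert's sixteenth problem. Most known restrictions on real algebraic curves also hold for real pseudoholomorphic curves, and one would like to know how the two classes differ. In closed surfaces they do differ. This was shown for Hirzebruch surfaces by Welschinger \cite{Wel02}, for the union of a plane sextic and a line by Fiedler-Le Touz\'e and Orevkov \cite{FO02}, and for smooth plane curves by Orevkov \cite{Ore21}. Our theorem shows that no such phenomenon occurs in the ball. We know of no earlier treatment of this case.

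Complex conjugation reverses the orientation of the boundary of an invariant symplectic surface, which is thus a strongly invertible link. Links with this symmetry include A'Campo's links of divides \cite{AC98}, and their braid presentations were studied in the smooth category by Couture \cite{Cou08} and Merz \cite{Mer24}. We characterize those which are cut out by real algebraic curves through a real form of quasipositivity. It is the analogue for the ball of the condition which Orevkov \cite{Ore99} attaches to a real pencil of lines. It is stronger than being both quasipositive and strongly invertible.

The proof follows the scheme of \cite{BO01} and \cite{Rud83}. One braids the boundary as Bennequin did \cite{Ben83}, braids the surface by means of Gromov's holomorphic spheres \cite{Gro85}, and approximates along a graph. The involution has fixed points, so none of these steps can be made symmetric by a general position argument. For the first step we braid the link along the surface $\{\Im w=0\}$, which reduces the problem to one half of the sphere. For the second we use that Gromov's spheres are regular for every tame almost complex structure \cite{HLS97}, so that uniqueness makes their foliation invariant; see \cite[Section 5]{FK16} for this argument in $\mathbb{CP}^2$. We allow tangencies of any order with this foliation. A version with parameters of Thurston's construction of symplectic forms \cite{Thu76} then gives an isotopy of symplectic surfaces, and not only a diffeomorphism.

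We consider only embedded surfaces in the round ball, and our argument gives no bound on the degree of the algebraic curve. We also leave aside the question whether two real algebraic curves which are isotopic as real symplectic surfaces are isotopic through real algebraic curves.

\section{Statement of the results}

Let $(z,w)$ be the coordinates on $\C^2$ and let $\sigma$ be the standard area form on $\C$. We write
$$
\om_z=z^*\sigma,\qquad \om_w=w^*\sigma,\qquad \om=\om_z+\om_w,\qquad \lambda=\tfrac12\Im(\bar z\,dz+\bar w\,dw).
$$
The boundary $S^3$ of the closed unit ball $B$ carries the contact form $\alpha=\lambda|_{S^3}$. The involution
$$
\rho(z,w)=(\bar z,\bar w)
$$
changes the sign of all these forms. A map is called \emph{equivariant} if it intertwines the involutions on its source and target, where $\C$ carries complex conjugation.

\begin{Def}
A \textbf{real transverse link} is a $\rho$-invariant link in $S^3$ which is transverse to $\ker\alpha$. We orient it by $\alpha$. A \textbf{real symplectic surface} is a smooth compact $\rho$-invariant surface $\Sigma\subset B$ with the following properties.
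\begin{itemize}
\item[i)] $\Sigma$ is transverse to $S^3$ and $\p\Sigma=\Sigma\cap S^3$.
\item[ii)] $\om$ restricts to an area form on $\Sigma$, by which we orient it.
\item[iii)] $\alpha$ is positive on the oriented boundary $\p\Sigma$.
\end{itemize}
A \textbf{real isotopy} is a smooth family of real transverse links or of real symplectic surfaces. The real isotopy class of $\Sigma$ is denoted by $[\Sigma]$.
\end{Def}

Surfaces need not be connected. The conditions are $C^1$-open among invariant surfaces, so $[\Sigma]$ is constant in $C^1$-continuous families. Suppose that the zero set of $P\in\R[z,w]$ is nonsingular in $B$ and transverse to $S^3$. Then $\{P=0\}\cap B$ is a real symplectic surface, which we call \textbf{real algebraic}.

\begin{Thm}\label{thm:main}
Every real symplectic surface is real isotopic to a real algebraic one.
\end{Thm}

We prove Theorem \ref{thm:main} in Section \ref{sec:alg}. Note that a real isotopy preserves the arrangement of the real curve $\Sigma\cap\R^2$ in the disk $B\cap\R^2$.

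\begin{Rmk}[\emph{Closed curves}]
Let $C\subset\mathbb{CP}^2$ be a conjugation invariant symplectic surface which meets the line at infinity transversally and positively. After rescaling, the complement of a thin tubular neighborhood of this line is equivariantly symplectomorphic to $B$. The surface $C$ meets its boundary in a link which is $C^1$-close to a union of Hopf circles. Hence Theorem \ref{thm:main} applies to this part of $C$, whether or not $C$ is isotopic to a real algebraic curve.
\end{Rmk}

Next we describe the boundaries of real symplectic surfaces. Let $\PP_n\cong\C^n$ be the space of monic polynomials of degree $n$ in $w$, and let $\Delta\subset\PP_n$ be the discriminant. A loop in $\PP_n\setminus\Delta$ is \emph{quasipositive} if it represents a product of conjugates of positive meridians of $\Delta$ in the braid group $\pi_1(\PP_n\setminus\Delta)$.

A \textbf{real braid} is a smooth equivariant map $b:S^1\to\PP_n\setminus\Delta$. We identify it with the link $\{(z,w)\mid b(z)(w)=0\}$ in $S^1\times\C$. Multiplying $w$ by a small positive number and projecting radially to $S^3$, we obtain a real transverse link $\hat b$.

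A \emph{real path} is a smooth path $c:[-1,1]\to\PP_n$ of real polynomials which meets $\Delta$ only for finitely many interior values of the parameter, transversally and at smooth points of $\Delta$. Choose a function $\chi\geq0$ with compact support in $(-1,1)$ which is positive at these values. For small $\eps>0$ the path
$$
c^+(x)=c(x)+i\eps\chi(x)c'(x)
$$
avoids $\Delta$.

\begin{Def}
A real braid $b$ is \textbf{real quasipositive} if there is a real path $c$ from $b(-1)$ to $b(1)$ such that $c^+$, followed by the restriction of $b$ to the upper half circle, is a quasipositive loop.
\end{Def}

\begin{Thm}\label{thm:links}
For a real transverse link $K$ the following are equivalent.
\begin{itemize}
\item[1.] $K$ bounds a real symplectic surface.
\item[2.] $K$ is real isotopic to the boundary of a real algebraic surface.
\item[3.] $K$ is real isotopic to $\hat b$ for a real quasipositive braid $b$.
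\end{itemize}
\end{Thm}

\begin{Rmk}[\emph{The knot $9_{46}$}]
The knot $9_{46}$ is slice and strongly invertible, and with the appropriate chirality it is quasipositive \cite{Baa05}. Nevertheless no representative of it bounds a real symplectic surface. By Theorem \ref{thm:main} such a surface could be taken algebraic. It would then have minimal genus by the theorem of Kronheimer and Mrowka \cite{KM93}, so it would be an invariant slice disk.

That no such disk exists is known \cite{MP23}, and we recall why. The rational Alexander module is the sum of two eigenlines of $t$, with eigenvalues $2$ and $\frac12$. One of them is the kernel of the map to the Alexander module of the disk. Since $\rho$ reverses the meridian, it exchanges the two lines. But it has to preserve the kernel.
\end{Rmk}

\section{Real transverse links}

In this section we show that every real transverse link can be braided. We then replace a real symplectic surface by a surface in $\C^2$ with a simple shape at infinity.

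\subsection{Braiding}

Write $\theta=\arg z$. A transverse link is \emph{braided} if it avoids $\{z=0\}$ and $d\theta$ is positive on it. The last move in the following proof is Bennequin's \cite{Ben83}; see also \cite{OS03}.

\begin{Prop}\label{prop:braid}
Every real transverse link $K$ is real isotopic to a braided one.
\end{Prop}

\begin{proof}
The fixed circle of $\rho$ is Legendrian, so it meets $K$ in finitely many points. After a rotation in $SO(2)\subset U(2)$ none of them lies on $\{zw=0\}$. A small equivariant perturbation away from these points makes $K$ disjoint from $\{zw=0\}$. On $S^3\setminus\{w=0\}$ we use the coordinates
$$
\zeta=re^{i\theta}=z/|w|\in\C,\qquad h=\arg w.
$$
Then $\rho(\zeta,h)=(\bar\zeta,-h)$, and $\alpha$ is a positive multiple of
$$
dh+r^2d\theta=dh+\Im(\bar\zeta\,d\zeta).
$$
Call a point of $K$ \emph{good} if $d\theta>0$ there, and \emph{bad} otherwise. The bad points form a compact set on which $dh>0$.

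Near a point $x$ at height $h_0$ with $dh>0$, the link is a graph $(r(h),\theta(h))$ with $1+r^2\theta'>0$. Fix $M>|\theta'(h_0)|$. For $\eps>0$ choose an odd function $g$ supported in $(-\eps,\eps)$ with
$$
g'(0)=M,\qquad -\eps\leq g'\leq M.
$$
Then $|g|\leq\eps^2$. If $\eps$ is small, replacing $\theta(h)$ by $\theta(h)+tg(h-h_0)$, $t\in[0,1]$, is a transverse isotopy. It fixes $x$ and makes it good. We call it a \emph{kink} at $x$.

\smallskip
\noindent\emph{Step 1. Reduction to one half of the sphere.}
Only finitely many bad points have $h\in\{0,\pi\}$. Apply a kink at each of them, with the same function $g$. This is a real isotopy because $g$ is odd. Now all bad points lie in $U\cup\rho(U)$, where $U=\{0<h<\pi\}$. Those in $U$ are contained in the interiors of finitely many disjoint compact arcs $I_1,\dots,I_m\subset K\cap U$ on which $dh>0$.

Since $U\cap\rho(U)=\emptyset$, a transverse isotopy with compact support in $U$ can be completed to a real isotopy by reflection. It is therefore enough to reduce $m$ by such an isotopy. Put $I=I_m$.

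\smallskip
\noindent\emph{Step 2. Crossings.}
The projection $(\theta,h)$ is an immersion on $K$. After a small perturbation only finitely many of its multiple points lie on $I$, and they are transverse double points. Call $x\in I$ \emph{obstructed} if there is $y\in K$ with the same projection and $r(y)<r(x)$. We make every obstructed bad point $x$ good without changing the set of double points on $I$.

Suppose that $dh>0$ at $y$. We apply kinks at $x$ and $y$ with the same $g$. The difference of the two functions $\theta(h)$ does not change, so no double point is created. If $y$ was good, the strand through $y$ stays good near $y$ for small $\eps$. If $y$ was bad, the kink at $y$ takes place in the interior of some $I_j$.

Suppose that $dh\leq0$ at $y$. Then $d\theta>0$ at $y$, and the strand through $y$ projects to a graph $h=H(\theta)$. At the double point we have
$$
-r(y)^2<H'\leq0,\qquad -r(x)^{-2}<\theta'\leq0,
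$$
and hence $H'\theta'<1$. We apply a kink only at $x$. The function $h-H(\theta(h)+g(h-h_0))$ has derivative $1-H'\cdot(\theta'+g')$. Since $-\eps\leq g'\leq M$, this is positive on a fixed neighborhood of $h_0$ once $\eps$ is small. Again no double point is created.

\smallskip
\noindent\emph{Step 3. Passing through the axis.}
The bad points of $I$ now lie in the interiors of finitely many disjoint compact subarcs without obstructed points. These are graphs over pairwise disjoint intervals of values of $h$. Let $[a,b]$ be one of the intervals, and choose $a<a'<b'<b$ such that $\theta'>0$ outside $(a',b')$. By adding a bump function to $\theta'$, we find $\tilde\theta$ with $\tilde\theta'>0$ on $[a,b]$ and $e^{i\tilde\theta}=e^{i\theta}$ outside $(a',b')$.

Let $0<\delta<\min_Kr$. First we decrease $r(h)$ inside $(a,b)$ to a positive function $\tilde r$ which equals $\delta$ on $[a',b']$. This preserves $1+r^2\theta'>0$, and it creates no intersection because the arc is unobstructed. Then we move the arc through the graphs
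$$
\zeta_t(h)=\tilde r(h)\big((1-t)e^{i\theta(h)}+te^{i\tilde\theta(h)}\big),\qquad t\in[0,1].
$$
This motion takes place in $\{r\leq\delta,\ a'\leq h\leq b'\}$, which contains no other strand. There $1+\Im(\bar\zeta_t\zeta_t')=1+O(\delta^2)$, so the isotopy is transverse for small $\delta$. At the end the link avoids $\{zw=0\}$ and all its bad points in $U$ lie in the interiors of $I_1,\dots,I_{m-1}$.
\end{proof}

\subsection{Cylindrical ends}

We identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by $(s,x)\mapsto e^{s/2}x$, so that $\om=d(e^s\alpha)$. The \emph{trace} of a family $k_s(\tau)$ of positively parametrized real transverse links is the invariant surface $\{(s,k_s(\tau))\}$. On it
\begin{equation}\label{eq:trace}
\om(\p_s,\p_\tau)=e^s\big(\alpha(\p_\tau k)+d\alpha(\p_sk,\p_\tau k)\big).
\end{equation}
Passing to $k_{\beta(s)}$ multiplies the second term by $\beta'$. Hence positivity of \eqref{eq:trace} is preserved if $0\leq\beta'\leq1$. For an arbitrary compact family it holds as soon as $|\beta'|$ is small.

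\begin{Lemma}\label{lem:trace}
If $K$ is real isotopic to $\p\Sigma$, then $K$ bounds a surface in the class $[\Sigma]$ which is the cone over $K$ near $S^3$.
\end{Lemma}

\begin{proof}
For small $\eps>0$ the part of $\Sigma$ in $\{s\geq-2\eps\}$ is the trace of a family $k_s$. Replace it by the trace of $k_{\beta(s)}$, where $0\leq\beta'\leq1$, $\beta(s)=s$ for $s\leq-\eps$, and $\beta=0$ for large $s$. Continue with the trace of the given isotopy, traversed slowly, and then with a piece of the cone over $K$. Cutting this surface along the spheres $\{s=s_0\}$ with $s_0\geq-\eps$ and rescaling gives the required real isotopy.
\end{proof}

For a real braid $b\subset S^1\times\C$ set
$$
Z_b=\{(rz,w)\mid r>0,\ (z,w)\in b\}.
$$
A properly embedded invariant surface $S\subset\C^2$ has a \textbf{cylindrical end} if it agrees with some $Z_b$ outside a compact set. Parametrize $b$ by $(e^{i\theta(\tau)},w(\tau))$ with $\dot\theta>0$. On $Z_b$ we have
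$$
\om(\p_r,\p_\tau)=r\dot\theta,\qquad\lambda(\p_r)=0,\qquad\lambda(\p_\tau)=\tfrac12\big(r^2\dot\theta+\Im(\bar w\dot w)\big).
$$
So if $S$ is symplectic, then $R^{-1}S\cap B$ is a real symplectic surface for all large $R$. We denote its class by $[S]$. It does not change under compactly supported isotopies through invariant symplectic surfaces.

\begin{Prop}\label{prop:end}
For every real symplectic surface $\Sigma$ there is a symplectic surface $S$ with a cylindrical end such that $[S]=[\Sigma]$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:braid}, $\p\Sigma$ is real isotopic to a braided link. In the coordinates $(e^{i\theta},u)=(z/|z|,w/|z|)$ on $S^3\setminus\{z=0\}$ this link is a real braid $b$, and $\alpha$ is a positive multiple of $d\theta+\Im(\bar u\,du)$. An injective map $u\mapsto f(|u|)u$ with $0<f\leq1$ multiplies the second term by $f^2$, so it keeps $b$ transverse. The link $K_R=R^{-1}Z_b\cap S^3$ is the image of $b$ under $u\mapsto u/\sqrt{R^2-|u|^2}$. For large $R$, linear interpolation with the identity shows that $K_R$ is real isotopic to $\p\Sigma$.

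By Lemma \ref{lem:trace} we may assume that $\Sigma$ is the cone over $K_R$ near $S^3$. Outside the ball of radius $R=e^{s_0/2}$, the surface $Z_b$ is the trace of a family $k_s$, $s\geq s_0$, for which \eqref{eq:trace} is positive. We extend $\Sigma$ by the trace of $k_{\beta(s)}$, $s\geq0$, where $\beta=s_0$ near $0$, $0\leq\beta'\leq1$, and $\beta'=1$ for large $s$. The end of the resulting surface is a dilation of $Z_b$, which is again cylindrical.
\end{proof}

\section{Real holomorphic spheres in $S^2\times S^2$}

Throughout this section $S$ is a symplectic surface with a cylindrical end $Z_b$. It has no compact component because $\om$ is exact. Choose $R$ so large that over $\{|z|\geq R-1\}$ the surface agrees with $Z_b$ and is locally a graph $w=f(z)$ with $\|df\|<1$. An invariant metric on $S$ provides a complex structure $j$ which induces the symplectic orientation and makes $\rho|_S$ antiholomorphic. We choose it such that $z|_S$ is holomorphic over $\{|z|\geq R-1\}$.

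\subsection{The invariant foliation}

\begin{Lemma}\label{lem:J}
There is a smooth family $J_t$, $t\in[0,1]$, of $\om$-tame almost complex structures on $\C^2$ with $\rho^*J_t=-J_t$ and $J_0=i$ such that
\begin{itemize}
\item[i)] $J_t=i$ outside a fixed compact set;
\item[ii)] $J_t=i$ on the planes $0\oplus\C$ at all points with $|z|\geq R$;
\item[iii)] $J_1=j$ on $TS$ at all points of $S$ with $|z|\leq R$.
\end{itemize}
\end{Lemma}

\begin{proof}
The Cayley transform $C=(J-i)(J+i)^{-1}$ identifies tame complex structures with antilinear maps of norm less than $1$, see \cite{Aud94}. A condition $Jv=v'$ is equivalent to the affine condition $C(v'+iv)=v'-iv$, and $J\mapsto-\rho^*J$ corresponds to $C\mapsto\rho^*C$. It thus suffices to find tame structures satisfying ii) and iii) locally, and to take $J=i$ away from the compact set $S\cap\{|z|\leq R\}$. We can then patch their Cayley transforms with a partition of unity, average over $\rho$, and let $J_t$ correspond to $tC$.

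Near a point of $S$ with $|z|<R$ we take $j$ on $TS$, a compatible structure on its symplectic complement, and any extension off $S$. Near a point of $S$ with $|z|=R$ we take
$$
J(u,v)=(iu,\,iv+Au),\qquad A=df\circ i-i\circ df.
$$
This is a complex structure because $A$ is antilinear, and it is tame because $\|A\|<2$.
\end{proof}

Regard $\C^2$ as a subset of $S^2\times S^2$, where $S^2=\C\cup\{\infty\}$. Let $\om'$ be the product form of two copies of an area form on $S^2$ which agrees with $\sigma$ on a large disk. Then $\rho$ and $J_t$ extend to $S^2\times S^2$, and $J_t$ is $\om'$-tame. The following theorem is due to Gromov \cite{Gro85}; see \cite[Section 9.4]{MS12} and, for regularity, \cite{HLS97}. It uses that the two factors have equal area.

\begin{Thm}\label{thm:gromov}
For every $\om'$-tame $J$, each point of $S^2\times S^2$ lies on exactly one $J$-holomorphic sphere in the class $[\mathrm{pt}\times S^2]$. These spheres are embedded. They are the fibers of a smooth fibration, which depends smoothly on $J$.
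\end{Thm}

\begin{Prop}\label{prop:fib}
There is a smooth family of equivariant maps $\pi_t:\C^2\to\C$, $t\in[0,1]$, with the following properties.
\begin{itemize}
\item[1.] $\pi_0=z$, and $\pi_t=z$ outside a fixed compact set.
\item[2.] $\om\wedge\pi_t^*\sigma>0$.
\item[3.] The map $p=\pi_1|_S$ is an orientation preserving local diffeomorphism outside a finite set $X$. At $x\in X$ the surface $S$ is tangent to the fiber of $\pi_1$, and in a positive chart $\zeta$ centered at $x$
\begin{equation}\label{eq:taylor}
p=p(x)+L(a\zeta^k)+O(|\zeta|^{k+1}),
\end{equation}
where $a\neq0$, $k\geq2$, and $L$ is real linear with $L(1)=1$ and $\det L>0$. If $\rho(x)=x$, then $\zeta$ and $L$ are equivariant and $a$ is real.
\end{itemize}
\end{Prop}

\begin{proof}
The sphere $S^2\times\{\infty\}$ is $J_t$-holomorphic. By positivity of intersections it meets each sphere of Theorem \ref{thm:gromov} once and transversally. We obtain a submersion $\Pi_t:S^2\times S^2\to S^2$ which sends the sphere through $(c,\infty)$ to $c$. If $u$ parametrizes one of these spheres, then $\xi\mapsto\rho(u(\bar\xi))$ is a $J_t$-holomorphic sphere in the same class. By uniqueness $\rho$ maps the sphere through $(c,\infty)$ to the sphere through $(\bar c,\infty)$. Hence $\Pi_t$ is equivariant.

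By Lemma \ref{lem:J} we have $\Pi_0=z$, and $\Pi_t=z$ where $|z|\geq R$. On $\C^2$ the fibers of $\Pi_t$ are $\om$-symplectic. So $\om\wedge\Pi_t^*\sigma$ vanishes nowhere, and is therefore positive. The function $\Pi_t-z$ is smooth with compact support on $\C\times S^2$ and vanishes for $w=\infty$. Consequently it is $O(|w|^{-1})$ on $\C^2$, together with its first derivatives. Set
$$
\pi_t=z+\chi(|w|/N)\,(\Pi_t-z),
$$
where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For large $N$ this map is $C^1$-close to $z$ on $\{|w|\geq N\}$, and it agrees with $\Pi_t$ near $S$. This proves 1 and 2.

Over $\{|z|\geq R\}$ we have $p=z$, which has no critical point. Over $\{|z|<R\}$ the structure $J_1$ induces, through $d\pi_1$, a positive complex structure $\bar J(x)$ on $\C$ which depends smoothly on $x\in S$. It satisfies
$$
dp\circ j=\bar J\circ dp.
$$
Thus $dp$ is either zero or orientation preserving. By the Carleman similarity principle \cite[Section 2.3]{MS12}, the points where $dp$ vanishes to infinite order form an open set. This set is also closed, and every component of $S$ reaches $\{|z|>R\}$, so it is empty.

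In a $j$-holomorphic chart the first nonconstant Taylor term of $p$ at $x$ is holomorphic with respect to $\bar J(x)$. This gives \eqref{eq:taylor}, where $L:(\C,i)\to(\C,\bar J(x))$ is complex linear with $L(1)=1$. In particular the critical points are isolated, hence finite in number. If $\rho(x)=x$, we choose the chart equivariant. Then $\bar J(x)$ anticommutes with conjugation, so $L$ is equivariant and $a$ is real.
\end{proof}

\subsection{Straightening the foliation}

Let $V_t$ be the vector field orthogonal to the fibers of $\pi_t$ with $d\pi_t(V_t)=-\p_t\pi_t$. The inverse $\Phi_t$ of its flow is a compactly supported equivariant isotopy with $z\circ\Phi_t=\pi_t$.

\begin{Prop}\label{prop:straight}
For large $\kappa$ the image $S'$ of $\Phi_1(S)$ under $(z,w)\mapsto(\sqrt{1+\kappa}\,z,w)$ is symplectic, with the orientation induced from $S$, and $[S']=[S]$.
\end{Prop}

\begin{proof}
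For $(t,u)\in[0,1]\times[0,2]$ consider the closed antiinvariant forms
$$
\Omega_{t,u}=\begin{cases}\om+u\kappa\,\pi_t^*\sigma,& u\leq1,\\[.5ex]
(2-u)\om+(u-1)\Phi_t^*\om+\kappa\,\pi_t^*\sigma,& u\geq1.\end{cases}
$$
For $u\leq1$ they are symplectic and $\Omega_{1,u}$ is positive on $S$, by Proposition \ref{prop:fib}.

For $u\geq1$ write $\Omega_{t,u}=\eta+\kappa\pi_t^*\sigma$. Since $\Phi_t^*\om\wedge\pi_t^*\sigma=\Phi_t^*(\om\wedge\om_z)>0$, we have $\eta\wedge\pi_t^*\sigma>0$. Moreover $\eta=\om$ outside a compact set. Hence $\Omega_{t,u}^2=\eta^2+2\kappa\,\eta\wedge\pi_t^*\sigma$ is positive for large $\kappa$. If $t=1$, then $\eta$ is positive on $S$ near $X$, where $S$ is tangent to the fibers, and $p^*\sigma>0$ outside $X$. So $\Omega_{1,u}$ is positive on $S$ for large $\kappa$.

Put $A_u(z,w)=(z/\sqrt{1+\kappa\min(u,1)},w)$. The form $A_u^*\Omega_{t,u}-\om$ is supported in a fixed compact set, and it vanishes if $t=0$ or $u=0$. The Poincar\'e lemma with compact supports provides primitives which depend linearly on this form. We make them antiinvariant by averaging. Moser's argument in the variable $u$ then gives compactly supported equivariant diffeomorphisms $m_{t,u}$ with
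$$
(A_um_{t,u})^*\Omega_{t,u}=\om,\qquad m_{t,0}=m_{0,u}=\mathrm{id}.
$$
The surfaces $S_u=(A_um_{1,u})^{-1}(S)$ are invariant and $\om$-symplectic. They agree with $Z_b$ outside a fixed compact set, because $A_u$ preserves $Z_b$. Thus $[S_2]=[S]$.

Finally $\Omega_{t,2}=(A_2^{-1}\Phi_t)^*\om$. Therefore
$$
\psi_t=A_2^{-1}\Phi_tA_2\,m_{t,2}
$$
is a compactly supported equivariant isotopy of symplectomorphisms with $\psi_0=\mathrm{id}$. It carries $S_2$ to $\psi_1(S_2)=A_2^{-1}\Phi_1(S)=S'$.
\end{proof}

\section{Real algebraic curves}\label{sec:alg}

\subsection{Positive surfaces over the disk}

Let $D\subset\C$ be the open unit disk.

\begin{Def}
A \textbf{positive surface} is an oriented $\rho$-invariant surface $F\subset D'\times\C$, where $D'$ is an open disk of radius greater than $1$ about $0$, such that
\begin{itemize}
\item[i)] $z:F\to D'$ is proper and $\om_z|_F\geq0$;
\item[ii)] at each zero of $\om_z|_F$ we have $|z|<1$ and $\om_w|_F>0$.
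\end{itemize}
\end{Def}

For such a surface and $\eps>0$ set
$$
F_\eps=\{(z,\eps w)\mid(z,w)\in F\}\cap B.
$$
This is a real symplectic surface for all small $\eps$. Indeed, $\om_z+\eps^2\om_w$ is then positive on the compact part of $F$ over $\overline D$. The conditions at the boundary say that $d(|z|^2+|w|^2)\wedge\lambda$ is positive on $F_\eps$ along $S^3$. As $\eps\to0$ the pullback of this form to $F$ converges to $|z|^2\om_z$, which is positive near $\{|z|=1\}$.

We write $[F]=[F_\eps]$ for small $\eps$. The bound on $\eps$ is uniform in compact families, so $[F]$ is constant in $C^1$-continuous families of positive surfaces.

Let $\Sigma$ be a real symplectic surface. By Propositions \ref{prop:end} and \ref{prop:straight} we have $[\Sigma]=[S']$. From now on we write $S$ for $S'$ and $(p,q):S\to\C^2$ for its inclusion. By Proposition \ref{prop:fib} this equivariant embedding has the following property.
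\begin{itemize}
\item[$(*)$] The map $p$ is proper and is an orientation preserving local diffeomorphism outside the finite set $X$. At the points of $X$ the map $q$ is an orientation preserving local diffeomorphism.
\end{itemize}
Moreover $p$ has an expansion \eqref{eq:taylor} at each point of $X$.

Suppose that $(p,q)$ satisfies $(*)$, and let $\phi:D'\to\C$ be equivariant, holomorphic and injective with $p(X)\subset\phi(D)$. Then
$$
F(p,q,\phi)=\{(z,q(x))\mid z\in D',\ x\in S,\ p(x)=\phi(z)\}
$$
is a positive surface. For this it is enough that $(p,q)$ is an embedding over $\phi(D')$. We claim that
\begin{equation}\label{eq:start}
[\Sigma]=[F(p,q,Rz)]\qquad\text{for large }R.
\end{equation}
Write $F=F(p,q,Rz)$, so that $F_{1/R}=R^{-1}S\cap B$. For $\eps\leq1/R$ the form $\om|_{F_\eps}$ corresponds to the positive form $\eps^2\om+(R^{-2}-\eps^2)\om_z$ on $S$. Over $\{|z|\geq\frac12\}$ the surface $F$ agrees with $Z_b$, and $|w|$ is bounded on $F$ independently of $R$. So for large $R$ the boundary conditions hold for all $\eps\leq1/R$ as well, and \eqref{eq:start} follows.

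\begin{Lemma}\label{lem:local}
There is a compactly supported deformation of $(p,q)$ through equivariant embeddings satisfying $(*)$, with $X$ and $p(X)$ fixed, after which the following holds. There is a complex structure on $S$ for which $p$ is holomorphic and $q$ is holomorphic near $p^{-1}(p(X))$.
\end{Lemma}

\begin{proof}
Every germ of an orientation preserving diffeomorphism of $(\C,0)$ is induced by an isotopy which fixes $0$ and has arbitrarily small support. To see this, join the germ to its derivative by rescaling, join the derivative to the identity, and cut off the generating vector field. If the germ is equivariant and preserves the direction of the real axis, the isotopy can be chosen equivariant.

Let $x\in X$. All changes below take place in an arbitrarily small disk about $x$ on which $q$ is and remains an embedding. They are $C^0$-small, so $(p,q)$ remains an embedding. If $\rho(x)\neq x$, we make the mirror changes at $\rho(x)$.

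Let $E$ be the remainder in \eqref{eq:taylor}, and let $\chi$ be a cutoff function which equals $1$ near $0$. The derivative of $\chi(|\zeta|/\delta)E$ is $O(|\zeta|^k)$, uniformly in $\delta$. Hence for small $\delta$ the maps $p-t\chi(|\zeta|/\delta)E$ have positive Jacobian away from $x$. This removes $E$ near $x$. Next we compose $p$, on this sheet only, with an isotopy of $\C$ supported near $p(x)$ which undoes $L$. In the same way we compose $q$ with an isotopy supported near $q(x)$. We arrive at
$$
p=p(x)+a\zeta^k,\qquad q=q(x)\pm\zeta
$$
near $x$. If $\rho(x)=x$, the sign is that of the derivative of $q$ along the real axis, and all steps are equivariant.

Near each of the remaining points of $p^{-1}(p(X))$ the surface is a graph over the $z$-plane, and we make $q$ constant there by a $C^0$-small equivariant change. The pullback of $i$ by $p$ now extends over $X$ by means of the charts $\zeta$.
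\end{proof}

We replace $(p,q)$ by the deformed embedding, which does not affect \eqref{eq:start}. The involution $\rho$ is antiholomorphic on $S$.

\subsection{Approximation}

We use Bishop's extension \cite{Bis58} of Mergelyan's theorem.

\begin{Thm}\label{thm:bishop}
Let $G$ be a compact subset of an open Riemann surface whose complement has no relatively compact component. Every continuous function on $G$ which is holomorphic in the interior of $G$ is a uniform limit of functions holomorphic on the whole surface.
\end{Thm}

\begin{Prop}\label{prop:poly}
There is a polynomial $P\in\R[z,w]$, monic in $w$, whose zero set over a neighborhood of $\overline D$ is nonsingular and is a positive surface $F$ with $[F]=[\Sigma]$.
\end{Prop}

\begin{proof}
Let $T$ be the union of $\{0\}$ and the segments from $0$ to the points of $p(X)$. Let $T'$ be the union of $T$ and closed disks of a common small radius about these points. Both sets are invariant under conjugation, and $\C\setminus T'$ is connected. The complement of $G=p^{-1}(T')$ is a finite covering of $\C\setminus T'$, so it has no relatively compact component. If the disks are small, $q$ is holomorphic in the interior of $G$.

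We apply Theorem \ref{thm:bishop} on each component of $S$ and obtain a holomorphic function $\tilde q$ on $S$ which is uniformly close to $q$ on $G$. Replacing it by $\frac12(\tilde q+\overline{\tilde q\circ\rho})$, we may assume that it is equivariant. Set $q_t=(1-t)q+t\tilde q$.

By the Cauchy estimates $q_t$ is a holomorphic embedding on fixed small open disks about the points of $X$. Consider the pairs $x\neq y$ in $p^{-1}(T)$ with $p(x)=p(y)$ which do not lie together in one of these disks. They form a compact set, on which $|q(x)-q(y)|$ has a positive lower bound. Hence, if the approximation is good enough, $(p,q_t)$ is injective on $p^{-1}(T)$ for all $t\in[0,1]$. It is also an immersion. Since $p$ is proper, there is $\delta>0$ such that all maps $(p,q_t)$ are embeddings over the open $\delta$-neighborhood $V$ of $T$.

The domain $V$ has the form $\{re^{i\theta}\mid r<v(\theta)\}$ with $v$ continuous, positive and even. Take $R>\max v$ as in \eqref{eq:start}. Let $V_t$ be the domain with radial function $(1-t)R+tv$, and let $\phi_t:D\to V_t$ be the Riemann map with $\phi_t(0)=0$ and $\phi_t'(0)>0$. It is equivariant by uniqueness. By Carath\'eodory's kernel theorem, $\phi_t$ and its inverse depend continuously on $t$, uniformly on compact sets. So there is $r_0<1$ with $T\subset\phi_t(r_0D)$ for all $t$.

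We deform $Rz$ to $Rr_0z=\phi_0(r_0z)$, and then through the maps $\phi_t(r_0z)$ to $\phi(z)=\phi_1(r_0z)$. Afterwards we deform $q$ to $\tilde q$. This gives
$$
[\Sigma]=[F(p,q,Rz)]=[F(p,q,\phi)]=[F(p,\tilde q,\phi)].
$$
The last surface is a smooth complex curve. It is the zero set of
$$
Q(z,w)=\prod_{p(x)=\phi(z)}\big(w-\tilde q(x)\big)=w^n+a_1(z)w^{n-1}+\dots+a_n(z),
$$
where the points $x$ are counted with multiplicity. The functions $a_l$ are holomorphic for $|z|<1/r_0$ and have real Taylor coefficients. For all but finitely many $z$ the roots of $Q(z,\cdot)$ are simple. Thus $Q$ is a reduced equation of a smooth curve, and $dQ\neq0$ along it. Replacing each $a_l$ by a Taylor polynomial of high degree changes the curve by a $C^1$-small amount over a neighborhood of $\overline D$. This yields $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $P$ and $F$ as in Proposition \ref{prop:poly} and $\eps$ small, $\Sigma$ is real isotopic to
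$$
F_\eps=\{P(z,w/\eps)=0\}\cap B,
$$
which is real algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
The equivalence of 1 and 2 follows from Theorem \ref{thm:main} and Lemma \ref{lem:trace}.

Let $F$ be a positive surface and let $b$ be the real braid $F\cap\{|z|=1\}$. In the coordinates $(z/|z|,w/(\eps|z|))$ the link $\p F_\eps$ converges to $b$ in the $C^1$-topology as $\eps\to0$. Hence $\p F_\eps$ is real isotopic to $\hat b$ for small $\eps$.

Assume 1, and regard the polynomial of Proposition \ref{prop:poly} as an equivariant polynomial map $P:\C\to\PP_n$. The vectors $v\in\C^n$ for which $P+v$ meets the singular locus of $\Delta$, or is not transverse to its smooth part, lie in a proper algebraic subset. We may therefore add a small real vector and assume that neither happens. This does not change the real isotopy class of $\hat b$, where $b=P|_{S^1}$.

Now $c=P|_{[-1,1]}$ is a real path, and $c^+$ is homotopic in $\PP_n\setminus\Delta$ to $x\mapsto P(x+i\eps\chi(x))$. This path and the upper half of $b$ form the boundary of the restriction of $P$ to the part of $\overline D$ above the graph of $\eps\chi$. That holomorphic disk meets $\Delta$ transversally and positively, so its boundary is quasipositive. This proves 3.

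Conversely, let $b$ be real quasipositive with real path $c$. We may assume that $c$ is affine near the parameters at which it meets $\Delta$. Between $[-1,1]$ and the graph of $\eps\chi$ define
$$
P(x+iy)=c(x)+iyc'(x).
$$
The quasipositive factorization allows us to extend $P$ continuously over the rest of the upper half disk, with boundary values $b$, so that it meets $\Delta$ there only in finitely many small holomorphic disks transverse to the smooth part of $\Delta$. We extend $P$ to the lower half disk by symmetry and radially beyond $S^1$.

The map $P$ is now holomorphic and transverse to $\Delta$ near the finite set $P^{-1}(\Delta)\subset D$. We smooth it equivariantly away from this set. Then $\{(z,w)\mid P(z)(w)=0\}$ is a smooth complex curve over a neighborhood of $P^{-1}(\Delta)$ and a covering elsewhere. It is therefore a positive surface, and its boundary braid is isotopic to $b$ through real braids. By Lemma \ref{lem:trace} every link which is real isotopic to $\hat b$ bounds a real symplectic surface.
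\end{proof}

\begin{thebibliography}{HLS97}

\bibitem[AC98]{AC98} N.~A'Campo, \emph{Generic immersions of curves, knots, monodromy and gordian number}, Publ. Math. IH\'ES \textbf{88} (1998).

\bibitem[Aud94]{Aud94} M.~Audin, \emph{Symplectic and almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[Baa05]{Baa05} S.~Baader, \emph{Slice and Gordian numbers of track knots}, Osaka J. Math. \textbf{42} (2005).

\bibitem[Ben83]{Ben83} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983).

\bibitem[Bis58]{Bis58} E.~Bishop, \emph{Subalgebras of functions on a Riemann surface}, Pacific J. Math. \textbf{8} (1958).

\bibitem[BO01]{BO01} M.~Boileau, S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I \textbf{332} (2001).

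\bibitem[Cou08]{Cou08} O.~Couture, \emph{Strongly invertible links and divides}, Topology \textbf{47} (2008).

\bibitem[FO02]{FO02} S.~Fiedler-Le Touz\'e, S.~Orevkov, \emph{A flexible affine $M$-sextic which is algebraically unrealizable}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[FK16]{FK16} U.~Frauenfelder, J.~Kang, \emph{Real holomorphic curves and invariant global surfaces of section}, Proc. London Math. Soc. \textbf{112} (2016).

\bibitem[Gro85]{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[Hay21]{Hay21} K.~Hayden, \emph{Quasipositive links and Stein surfaces}, Geom. Topol. \textbf{25} (2021).

\bibitem[HLS97]{HLS97} H.~Hofer, V.~Lizan, J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997).

\bibitem[KM93]{KM93} P.~Kronheimer, T.~Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993).

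\bibitem[MS12]{MS12} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloq. Publ. 52, 2012.

\bibitem[Mer24]{Mer24} A.~Merz, \emph{The Alexander and Markov theorems for strongly involutive links}, preprint, 2024.

\bibitem[MP23]{MP23} A.~N.~Miller, M.~Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. London Math. Soc. \textbf{107} (2023).

\bibitem[Ore99]{Ore99} S.~Orevkov, \emph{Link theory and oval arrangements of real algebraic curves}, Topology \textbf{38} (1999).

\bibitem[Ore21]{Ore21} S.~Orevkov, \emph{Algebraically unrealizable complex orientations of real plane pseudoholomorphic curves}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem[OS03]{OS03} S.~Orevkov, V.~Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications \textbf{12} (2003).

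\bibitem[Rud83]{Rud83} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983).

\bibitem[Thu76]{Thu76} W.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem[Wel02]{Wel02} J.-Y.~Welschinger, \emph{Courbes alg\'ebriques r\'eelles et courbes flexibles sur les surfaces r\'egl\'ees de base $\mathbb{CP}^1$}, Proc. London Math. Soc. \textbf{85} (2002).

\end{thebibliography}
\end{document}
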